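\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\As}{\mathscr A}
\newcommand{\Bs}{\mathscr B}
\newcommand{\Rs}{\mathscr R}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Ic}{\mathcal I}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Vc}{\mathcal V}
\newcommand{\Cb}{\mathbb C}
\newcommand{\Rb}{\mathbb R}
\newcommand{\Zb}{\mathbb Z}
\newcommand{\dbar}{\bar\partial}
\newcommand{\hP}{h\mathcal P}
\newcommand{\so}{\mathsf s}
\newcommand{\ta}{\mathsf t}
\newcommand{\Dcoh}{D^b_{\mathrm{coh}}}
\DeclareMathOperator{\Hom}{Hom}
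\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\DD}{DD}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Cone}{Cone}

\begin{document}

\title{Mukai duality for gerbes on torus fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Block and Daenzer showed that a flat gerbe on a complex torus is Mukai dual to a noncommutative holomorphic torus. We prove that a holomorphic gerbe on a smooth family of complex tori is dual, through a Poincar\'e bundle, to a family of noncommutative tori if and only if its Dixmier--Douady class vanishes on the fibers. The family need not have a section or a polarization, and the gerbe need not be flat.

For flat gerbes we extend the duality across singular fibers of any type, for instance on all torus fibrations with smooth total space over a projective manifold. Both results follow from a version of Connes' Thom isomorphism for Dolbeault algebras.
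\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Mukai's theorem identifies the derived category of a complex torus $V/\Lambda$ with that of its dual. When the torus carries a gerbe, the dual is in general no longer a space. Block and Daenzer \cite[Theorem 8.3]{BD}, building on \cite{Bl2}, showed that a flat gerbe on $V/\Lambda$ is dual to a noncommutative holomorphic torus. This is the differential graded algebra (dga)
\begin{equation}\label{E:nctorus}
\As(\Lambda;\sigma)=\mathcal S(\Lambda;\sigma)\otimes\wedge^\bullet V,\qquad \dbar u_\lambda=2\pi i\,u_\lambda\otimes\lambda,
\end{equation}
where $\mathcal S(\Lambda;\sigma)$ is the algebra of rapidly decreasing series $\sum a_\lambda u_\lambda$, twisted by a unitary cocycle $\sigma$. At the end of their paper they mention smooth families, and they leave singular fibers open. We take up two questions.
\begin{enumerate}
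\item Which gerbes on a family of tori are dual to a family of noncommutative tori?
\item Does the duality survive when the fibers degenerate?
\end{enumerate}

Here is the setting. A \textbf{torus fibration} is a proper surjective holomorphic map $f:X\to S$ of connected complex manifolds, together with a morphism $\Vc\to f_*\ker(df)$ from a vector bundle of rank $g$. We require that, over a dense open set $S^\circ$, the map $f$ be a submersion with complex tori as fibers and the morphism be an isomorphism. The fibration is \textbf{smooth} if $S^\circ=S$, in which case $\Vc$ is no extra datum.

Our duals are curved dga's over $S$. Such an algebra $R$ has a dg-category $\hP_R$ of locally homotopy nuclear modules, modelled on that of \cite{BD}. We call $R$ a \textbf{family of noncommutative tori} if its fibers have the form \eqref{E:nctorus}. The first question has a complete answer.

\begin{thm}\label{T:smooth}
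Let $f:X\to S$ be a smooth torus fibration and let $\alpha\in H^2(X,\Oc^\times)$. The following are equivalent.
\begin{enumerate}
\item The Dixmier--Douady class $\DD(\alpha)\in H^3(X,\Zb)$ vanishes on one, and hence on every, fiber.
\item There are a family $\As$ of noncommutative tori over $S$ and an $\alpha^{-1}$-twisted bundle $\Pc$ on $X$ of free rank one $\As$-modules, such that $E\mapsto f_*(E\otimes\Pc)$ induces an equivalence
\[ \Dcoh(X,\alpha)\simeq\Ho\hP_{\As}. \]
\item Some fiber carries a smooth $\alpha^{-1}$-twisted bundle of finitely generated projective modules over a unital Fr\'echet algebra, whose rank with respect to some continuous trace is nonzero.
\end{enumerate}
\end{thm}

The equivalence in (2) comes from a dg-quasi-equivalence. It holds whether the series defining $\As$ decrease faster than all powers or faster than all exponentials. When $S$ is a point, it is the equivalence of perfect categories in \cite[Theorem 8.3]{BD}.

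We answer the second question for a class of gerbes which contains the flat ones.

\begin{thm}\label{T:singular}
Let $f:X\to S$ be any torus fibration. Let $\alpha$ be a holomorphic gerbe with a compatible unitary connection whose curvature is zero, or more generally is pulled back from $S$. Then there is a crossed product curved dga $\Rs$ over $S$, with an equivalence
\[ \Dcoh(X,\alpha)\simeq\Ho\hP_{\Rs}. \]
Over $S^\circ$, the algebra $\Rs$ is Morita equivalent to the family $\As$ of noncommutative tori (with superexponential decrease), and the equivalence becomes that of Theorem \ref{T:smooth}.
\end{thm}

The singular fibers may be reducible, nonreduced or of excess dimension. A bundle $\Vc$ exists whenever $S$ is a curve or is projective, and for Lagrangian fibrations. On a compact K\"ahler $X$, the hypothesis holds for every gerbe with torsion Dixmier--Douady class (Remark \ref{R:scope}).

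The strongest earlier nonformal results of this kind that we know of concern a single torus. Antweiler and Block \cite{AB} filled gaps in \cite{Bl2}, and extended the duality to tori which are both noncommutative and twisted by a constant $B$-field. From this, Antweiler, Cort\'es, Holstein, R\"oser and Witte \cite{ACHRW} deduced invariance under $O(2g,2g;\Zb)$. For fibrations, Donagi and Pantev \cite{DP} and Ben-Bassat \cite{BB1} treated gerbes whose dual is again a gerbe on a commutative space. Noncommutative duals were constructed as formal deformations in \cite{BBP,ABP}, and in work of Arinkin on abelian schemes reported in \cite{BB1}. Condition (1) is the criterion found by Mathai and Rosenberg \cite{MR} for $C^*$-algebraic T-duals of principal torus bundles. The idea of dualizing by a crossed product also comes from that theory \cite{MR,Dae}, where Connes' Thom isomorphism \cite{Co} identifies $K$-groups. Theorem \ref{T:thom} below is a counterpart for derived categories.

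Let us indicate what is new in a family. The cocycle $\sigma$ is unitary, so it cannot vary holomorphically unless it is constant. Hence $\dbar$ along the base is not a derivation. The connection which repairs this is affine in the fiber coordinate, and its curving is quadratic. After dualizing, the affine term prevents $u_\lambda$ from commuting with $V$, and the quadratic term turns $\wedge^\bullet V$ into a Clifford algebra over the forms on $S$.

The paper is organized as follows. Section \ref{S:dgas} constructs the algebras and the Poincar\'e bundle. Section \ref{S:modules} introduces the module categories and compares them with coherent sheaves. Section \ref{S:transport} contains the main analytic lemma. In Section \ref{S:equiv} we prove the Thom isomorphism and a Morita equivalence, and in Section \ref{S:duality} we deduce the two theorems.

\section{The curved dga's corresponding to a gerbe on a torus fibration}\label{S:dgas}

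Our algebras and modules are nuclear Fr\'echet spaces with bounded $\Zb$-gradings, and all maps are continuous. Tensor products are completed, and $\otimes_R$ is the quotient by the closure of the usual relations. The Koszul sign rule is in force.

A \textbf{curved dga} is a graded algebra $R$ with a degree one derivation $d$ and a curving $c$ of degree two, such that $d^2=[c,\cdot\,]$ and $dc=0$. Negative degrees are allowed. If $R$ has no unit, then $c$ is a multiplier and we require $R\otimes_RR=R$. A \textbf{twisted bimodule} over $R$ and $R'$ is a bimodule with a degree one operator $D$ which obeys the Leibniz rule on both sides and satisfies $D^2z=cz-zc'$. A \textbf{morphism} $R\to R'$ is a pair $(\rho,\omega)$, where $\rho$ is an algebra map, $\rho d=d\rho+[\omega,\rho(\cdot)]$ and $\rho(c)=c'+d\omega+\omega^2$.

Let $\Omega$ be the sheaf of $(0,\bullet)$-forms on $S$. A \textbf{curved dga over $S$} consists of a cover $\{U_i\}$ and sheaves of $\Omega$-modules $R_{ij}$ on the overlaps $U_{ij}$. These carry associative $\Omega$-bilinear products which locally induce isomorphisms $R_{ij}\otimes_{R_{jj}}R_{jk}\cong R_{ik}$. They also carry a derivation $d$ extending $\dbar$, with $d^2a=c_ia-ac_j$ for curvings $c_i$ satisfying $dc_i=0$. This is the sheaf form of the \v Cech groupoid algebras of \cite{BD}. In local arguments we drop the indices and take sections over a small ball $U\subset S$, on which $\Vc=U\times V$ with $V=\Cb^g$.

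Fix a weight $w(v)=e^{|v|}$. For a smooth fibration we also allow $w(v)=1+|v|$. A function is \textbf{rapidly decreasing} in $v$ if each of its derivatives, multiplied by any power of $w(v)$, is bounded over compact subsets of $S$.

\subsection{The twisted Dolbeault algebra}
A holomorphic gerbe $\alpha$ can be presented by a unitary gerbe with connection whose curvature $H$ has $H^{0,3}=0$. The $(0,\bullet)$-part of this \textbf{compatible} connection is the $\dbar$-connection of \cite[\S2]{BD}; see also \cite{Br}. Adding an imaginary $(1,1)$-form to the curving does not change $\alpha$. A unitary connection on an $\alpha$-twisted line bundle has a curvature form $\beta$ with $d\beta=H$, and its $(0,1)$-part has curvature $\beta^{0,2}$. On a contractible manifold every imaginary primitive $\beta$ of $H$ occurs in this way.

Write $X_U=f^{-1}(U)$. Under hypothesis (1) of Theorem \ref{T:smooth}, or the hypothesis of Theorem \ref{T:singular}, the class $\DD(\alpha)$ is torsion on $X_U$ for small $U$. By a theorem of Serre \cite[Th\'eor\`eme 1.6]{Gro}, a torsion class in degree three on a finite complex is the class of a projective bundle. So we may choose nonzero smooth $\alpha$-twisted vector bundles $F_i$ on $X_{U_i}$, with unitary connections. The \textbf{twisted Dolbeault algebra} is
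\[ \Bs_{ij}=f_*\mathcal A^{0,\bullet}_X(\Hom(F_j,F_i)). \]
Its derivation and curvings come from the $(0,1)$-parts of these connections.

\subsection{Quadratic presentations}
Assume now that $f$ is smooth and that $\DD(\alpha)$ vanishes on the fibers. The bundle $\Vc$ acts on $X$ by translations, with stabilizer a local system of lattices $\Lambda\subset\Vc$. Take the $U_i$ to be balls over which $f$ has sections. Translating these sections gives coverings $\pi_i:W_i=\Vc|_{U_i}\to X_{U_i}$. We write $z$ for the fiber coordinate on $W_i$.

Suppose we are given $\pi_i^*\alpha$-twisted line bundles $L_i$ with unitary connections which are flat along the fibers. An \textbf{arrow} $u$ from $j$ to $i$, over a small open subset of $U_{ij}$, consists of
\begin{itemize}
\item a holomorphic section $\lambda=\lambda_u$ of $\Vc$ with $\pi_i(z+\lambda)=\pi_j(z)$, and
\item a smooth unitary isomorphism $u:L_j\to\lambda^*L_i$ which is parallel along the fibers.
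\end{itemize}
Here $\lambda^*$ is pullback by translation. Each such $\lambda$ locally underlies an arrow, unique up to a $U(1)$-valued function on the base.

\begin{prop}\label{P:quadratic}
One can choose a compatible connection on $\alpha$ for which $H$ vanishes on the fibers, bundles $L_i$ as above, and $\dbar$-connections $\nabla_i$ on $L_i$ extending the given ones along the fibers, such that:
\begin{enumerate}
\item The curvature $c_i(z)$ of $\nabla_i$ is a polynomial in $z$ of degree at most two, with $\dbar$-closed coefficients in $\Omega^2$.
\item For each arrow, $u\nabla_ju^{-1}=\lambda^*\nabla_i+\vartheta_u(z)$, where $\vartheta_u$ is a polynomial in $z$ of degree at most one, with coefficients in $\Omega^1$.
\end{enumerate}
If the curvature of a given connection on $\alpha$ is pulled back from $S$, we may keep that connection. We may then take the curvature of $L_i$ to be pulled back from $U_i$, and $\nabla_i$ to be the $(0,1)$-part of its connection. In that case $c_i$ and $\vartheta_u$ are independent of $z$.
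\end{prop}

\begin{proof}
\emph{Step 1: averaging.} Real linear combinations of local sections of $\Lambda$ are holomorphic sections of $\Vc$. So, locally on $S$, the compact torus $\Lambda_\Rb/\Lambda$ acts on $X$ by biholomorphisms. Averaging defines a global projector $\Pi$ on forms, which commutes with $d$ and preserves types.

The kernel of $\Pi$ is acyclic, both in the de Rham complex and in the complex of $(0,\bullet)$-forms. Indeed, filter by the number of differentials from the base. The graded pieces are fiberwise complexes of forms of mean zero, and the Green operators of the flat fibers contract them.

Hence $H-\Pi H=d\eta$, with $\eta$ imaginary and $\Pi\eta=0$. Since $\dbar\eta^{0,2}=0$, we have $\eta^{0,2}=\dbar\xi$. Subtract the $(1,1)$-form $\eta-d(\xi-\bar\xi)$ from the curving. Now $H=\Pi H$. On each fiber $H$ is invariant and exact, and therefore zero.

\emph{Step 2: the bundles.} Give $z,\bar z,dz,d\bar z$ weight one, and forms on the base weight zero. Translation by a section does not change the component of highest weight of a polynomial form.

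Let $x_a$ be the real fiber coordinates dual to a basis of $\Lambda$. By Step 1, $\pi_i^*H=H_0+H_1+H_2$, where $H_m$ is homogeneous of degree $m$ in the $dx_a$, with coefficients forms on $U_i$. Each $H_m$ is closed and has weight $m$, and $H_2$ is independent of $i$. Let $\mathcal E$ be the Euler vector field. Choose $L_i$ with curvature
\[ \beta_i=\beta_i^0+\iota_{\mathcal E}H_1+\tfrac12\iota_{\mathcal E}H_2, \]
where $\beta_i^0$ is a primitive of $H_0$ on $U_i$. This form vanishes on the fibers.

Write $\beta_i^{0,2}=c_i+G_1+G_2$ according to the degree in $\bar z,d\bar z$. Each term is $\dbar$-closed. Put $\xi_i=\iota_{\mathcal E''}(G_1+\frac12G_2)$, where $\mathcal E''=\sum\bar z_k\,\partial/\partial\bar z_k$. Then $\xi_i$ vanishes on the fibers and $\dbar\xi_i=G_1+G_2$. Let $\nabla_i$ be the $(0,1)$-part of the connection on $L_i$, minus $\xi_i$. Its curvature is $c_i$, which proves (1).

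\emph{Step 3: the arrows.} The weight two parts of $\beta_i$ and $\xi_i$ depend only on $H_2$. So $\lambda^*\beta_i-\beta_j$ and $\lambda^*\xi_i-\xi_j$ have weight at most one. Write the unitary covariant derivative of $u$ as $au$. The form $a$ vanishes on the fibers, and $da=\lambda^*\beta_i-\beta_j$. The derivatives of $a$ in $z$ and $\bar z$ are contractions of $da$, so they have weight zero. Thus
\[ \vartheta_u=-a^{0,1}+\lambda^*\xi_i-\xi_j \]
is affine in $z,\bar z$, with coefficients in $\Omega^1$. Comparing curvatures gives
\begin{equation}\label{E:curv}
\dbar\vartheta_u=c_j(z)-c_i(z+\lambda).
\end{equation}
The right side contains no $d\bar z$, so $\vartheta_u$ is independent of $\bar z$. This proves (2).

If $H$ comes from $S$, then Step 1 is unnecessary and $H_1=H_2=\xi_i=0$. The last assertions follow.
\end{proof}

For composable arrows, and for a $U(1)$-valued function $\phi$ on the base, the definition gives
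\begin{equation}\label{E:cocycle}
\vartheta_{uu'}(z)=\vartheta_u(z+\lambda_{u'})+\vartheta_{u'}(z),\qquad \vartheta_{\phi u}=\vartheta_u-\dbar\log\phi .
\end{equation}

\subsection{The family of noncommutative tori}
The next construction is a form of nonhomogeneous quadratic duality \cite{Po}. Adjoin to $\Omega|_{U_i}$ generators $\delta_i,\theta_1,\dots,\theta_g$ of degree one. Put $\theta(z)=\sum z_k\theta_k$ and $\Delta_i(z)=\delta_i+\theta(z)$, and impose
\begin{equation}\label{E:universal}
[\Delta_i(z),\omega]=\dbar\omega\quad(\omega\in\Omega),\qquad\Delta_i(z)^2=c_i(z)
\end{equation}
for all $z\in\Cb^g$. These relations then hold for every holomorphic section $z$ of $\Vc$. In terms of the homogeneous parts of $c_i$, the second one reads
\[ \theta(z)^2=c_i^{(2)}(z),\qquad[\delta_i,\theta(z)]=c_i^{(1)}(z),\qquad\delta_i^2=c_i(0). \]

Let $\Cc_i$ be the Clifford algebra of $c_i^{(2)}$ over $\Omega$, which is free of rank $2^g$. The coefficients of $c_i$ are central and closed. Hence $d\theta(z)=c_i^{(1)}(z)$ makes $\Cc_i$ a curved dga with curving $c_i(0)$, and the algebra defined by \eqref{E:universal} is $\Cc_i\oplus\Cc_i\delta_i$.

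By \eqref{E:curv}, each arrow defines an $\Omega$-linear isomorphism of these algebras,
\[ \varphi_u:\Delta_j(z)\longmapsto\Delta_i(z+\lambda_u)+\vartheta_u(z). \]
It takes $\Cc_j$ to $\Cc_i$. By \eqref{E:cocycle}, $\varphi_{uu'}=\varphi_u\varphi_{u'}$ and $\varphi_{\phi u}=\phi\,\varphi_u(\cdot)\,\phi^{-1}$. So the following crossed product is well defined and associative.

\begin{defn}
Let $\As_{ij}$ be the sheaf of series $\sum a_uu$, with one arrow $u$ from $j$ to $i$ for each $\lambda$, and with coefficients $a_u\in\Cc_i$ rapidly decreasing in $\lambda$. We identify $a(\phi u)$ with $(a\phi)u$. We multiply by composing arrows and by the rule $ua=\varphi_u(a)u$. The derivation is $da=\delta_ia-(-1)^{|a|}a\delta_j$, and the curvings are $c_i(0)$. Explicitly,
\begin{equation}\label{E:relations}
u\,\theta(z)=\bigl(\theta(z)+\vartheta_u(z)-\vartheta_u(0)\bigr)u,\qquad du=-\bigl(\theta(\lambda_u)+\vartheta_u(0)\bigr)u .
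\end{equation}
\end{defn}

Decrease is measured using arrows $u_0u_1^{n_1}\cdots u_{2g}^{n_{2g}}$, where $u_1,\dots,u_{2g}$ lie over a basis of $\Lambda$. The $u_a$ with $a\geq1$ commute up to unitary functions on the base. The structure constants are therefore products of finitely many fixed unitary functions, raised to powers quadratic in the exponents. The same is true of a change of such generators. By \eqref{E:cocycle}, $\vartheta_u$ is polynomial in the exponents. So the topology is independent of the choices, and the operations are continuous.

Setting $\Omega^{>0}=0$ and evaluating at $s\in S$ gives \eqref{E:nctorus} for the lattice $\Lambda_s$, after rescaling $\theta$. Thus $\As$ is a family of noncommutative tori.

\subsection{The Poincar\'e bundle}
On $W_i$ consider the bundle of right $\As$-modules $L_i^{-1}\otimes\As_{i\bullet}$. Give it the connection formed from the dual of $\nabla_i$ and from
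\[ a\longmapsto da+\theta(z)a=\Delta_i(z)a-(-1)^{|a|}a\delta . \]
The terms $c_i(z)$ in the two curvatures cancel, leaving right multiplication by minus the curving of $\As$.

An arrow acts by $\ell\otimes a\mapsto\ell u^{-1}\otimes ua$. This map depends only on $\lambda_u$ and respects composition. It preserves the connections, because the two factors contribute $\vartheta_u$ with opposite signs. So our bundles descend to an $\alpha^{-1}$-twisted bundle $\Pc$ on $X$, the \textbf{Poincar\'e bundle}.

Let $\Pc^\vee$ be the dual bundle of left modules. Taking coefficients over $\Omega$, we get twisted bimodules
\[ P=f_*\mathcal A_X^{0,\bullet}(F\otimes\Pc),\qquad Q=f_*\mathcal A_X^{0,\bullet}(\Pc^\vee\otimes F^\vee\otimes\det\Vc^*)[g] \]
over $(\Bs,\As)$ and $(\As,\Bs)$ respectively. Evaluation followed by integration along the fibers is a closed bimodule map
\[ \nu:Q\otimes_\Bs P\longrightarrow\As . \]

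Over a ball, $X_U$ is diffeomorphic to $U\times T$ with $T$ a real torus. Cover $T$ by finitely many balls $T_a$. The sections of $P$ over $U\times T_a$ form a free right module $G\otimes\As$, for a Fr\'echet space $G$. Those of $Q$ form a free right $\Bs$-module. Cutoff functions with $\sum\chi_a^2=1$ then show that, over $U$, the bimodules $P$ and $Q$ are summands of free right modules.

\subsection{The crossed product}\label{S:crossed}
For any torus fibration, the vector fields defined by $\Vc$ commute and are complete. So $\Vc$ acts holomorphically on $X$. Let $\Gc=\Vc\times_SX$ be the action groupoid, with source $\so(v,x)=x$ and target $\ta(v,x)=v\cdot x$. We use it in two situations.
\begin{itemize}
\item[(H)] The curvature $H$ is pulled back from $S$. Forms are $(0,\bullet)$-forms.
\item[(V)] The fibration is smooth and $H$ vanishes on the fibers. Forms and connections are taken only along the fibers over $S$. Thus $\Bs,\As,P,Q$ are replaced by their quotients by $\Omega^{>0}$.
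\end{itemize}

In both cases the gerbe $\ta^*\alpha\otimes\so^*\alpha^{-1}$ is flat, and it is trivialized along $v=0$. The fibers of $\so$ are contractible, so this trivialization extends uniquely to a flat one. Hence $\Hom(\so^*F_j,\ta^*F_i)$ is an untwisted bundle with unitary connection. The same uniqueness on the spaces of composable pairs and triples gives an associative, parallel composition law on these bundles.

\begin{defn}
The \textbf{crossed product} $\Rs_{ij}$ consists of the forms on $\Gc$, rapidly decreasing in $v$, with values in
\[ \Hom(\so^*F_j,\ta^*F_i)\otimes\wedge^\bullet\Vc\otimes\det\Vc^*[g]. \]
Its derivation is $\dbar+\theta(v)$, where the $\theta_k$ now denote the generators of $\wedge^\bullet\Vc$. To multiply two elements, pull them back to the space $\Gc_2$ of composable pairs, multiply there, and integrate along the fibers of the composition $\Gc_2\to\Gc$. One factor $\det\Vc^*$ supplies the holomorphic volume form for this integral. The algebra $\Bs$ acts by multipliers, through $\ta^*$ on the left and $\so^*$ on the right. The curvings are those of $\Bs$.
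\end{defn}

Associativity is Fubini's theorem. The Leibniz rule follows from Stokes' theorem and the additivity of $\theta(v)$.

To make rapid decrease precise, work over $U$. Let $\tau(v)$ be the unitary section of $\Hom(\so^*F,\ta^*F)$ obtained by transporting the identity along the segment $[0,v]$. Write elements of $\Rs$ as $a(v)\tau(v)$, where $a(v)$ lies in $\Bs$ tensored with a finite dimensional space, and impose the decrease on $a(v)$.

The derivatives of the action map are bounded by powers of $w(v)$. In general this is Gronwall's inequality. For smooth $f$, the action is linear in $v$ in the coordinates $x_a$. The same bounds hold for conjugation by $\tau(v)$, and for the holonomy
\[ \tau(v_1)\tau(v_2)\tau(v_1+v_2)^{-1} \]
with the weight $w(v_1)w(v_2)$. Indeed, the transport is unitary, and its derivatives are iterated integrals of the curvature of $F$ and its derivatives. In particular, one gets the same space by placing the coefficient to the right of $\tau$.

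\begin{lem}\label{L:seminorms}
The topology of $\Rs(U)$ is defined by seminorms $p$ which satisfy $p(ab)\le q(a)p(b)$, where
\[ q(a)=C\int_V w(v)^M\|a(v)\|_{C^k}\,dv . \]
Here $C$, $M$ and $k$ depend on $p$, and the norm is taken over the preimage of a compact subset of $U$. It involves no derivatives in $v$.
\end{lem}

\begin{proof}
The integrand of $(ab)(v)$ is a product of three factors: $a(v_1)$, the transport of $b(v-v_1)$ by $v_1$, and the unitary holonomy. Powers of $w(v-v_1)$ arise only when a derivative falls on the holonomy. Let $\nabla^j$ denote the derivatives of order $j$ in all variables. Given $k$, there is thus an $n$ such that, for $j\le k$,
\[ \|\nabla^j(ab)(v)\|\le C\int w(v_1)^n\|a(v_1)\|_{C^k}\Bigl(\|\nabla^jb\|+w^n\sum_{l<j}\|\nabla^lb\|\Bigr)(v-v_1)\,dv_1 . \]
Since $w$ is submultiplicative, the seminorms
\[ p(b)=\sum_{j\le k}\sup_v\,w(v)^{m+n(k-j)}\|\nabla^jb(v)\| \]
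have the required property, with $M=m+n(k+1)$.
\end{proof}

The identity $\Rs\otimes_\Rs\Rs=\Rs$ is checked in Lemma \ref{L:context}.

\section{The homotopy nuclear perfect category}\label{S:modules}

\subsection{Nuclear endomorphisms}
We measure finiteness by nuclearity, as Quillen \cite{Q} and Block and Daenzer \cite[\S4]{BD} do.

\begin{defn}
A \textbf{module} over a curved dga $R$ is a summand $N$ of a free graded right module $G\otimes R$, with a degree one operator $D$ which obeys the Leibniz rule and satisfies $D^2x=-xc$. The $R$-linear maps, with differential $[D,\cdot\,]$, make the modules a dg-category. An endomorphism is \textbf{nuclear} if it has the form
\[ r(x)=\sum_n\lambda_nx_n\phi_n(x), \]
where $\sum|\lambda_n|<\infty$, the $x_n\in N$ are bounded, and the $\phi_n:N\to R$ are $R$-linear and equicontinuous. We call $N$ \textbf{h-nuclear} if $1-[D,h]$ is nuclear for some $h$.
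\end{defn}

The nuclear endomorphisms form an ideal, and h-nuclearity is invariant under homotopy equivalence.

\begin{lem}\label{L:nilpotent}
Suppose $1-[D,h]=r+n$, with $r$ nuclear and $n$ nilpotent. Then $N$ is h-nuclear. If $r=0$, then $N$ is contractible.
\end{lem}

\begin{proof}
Every power of $1-[D,h]$ is homotopic to the identity. A high power is nuclear, and it is zero if $r=0$.
\end{proof}

\begin{lem}\label{L:transfer}
Let $Z$ and $Z'$ be bimodules over $(R,R')$ and $(R',R)$, and let $\varepsilon:Z'\otimes_RZ\to R'$ be a bimodule map. Let $\eta:N\to N\otimes_RZ\otimes_{R'}Z'$ be $R$-linear, and let $r$ be a nuclear endomorphism of $N$. Then $(1\otimes\varepsilon)(\eta r\otimes1)$ is a nuclear endomorphism of $N\otimes_RZ$.
\end{lem}

\begin{proof}
Write $r=\sum\lambda_nx_n\phi_n$. The set $\{\eta(x_n)\}$ is relatively compact, so it lifts to a compact subset of $(N\otimes_RZ)\otimes Z'$. By Grothendieck's description of such subsets \cite[Theorem 45.2]{Tr}, we have $\eta(x_n)=\sum_m\lambda_{nm}y_m\otimes z'_m$, with null sequences $y_m,z'_m$ and $\sum_m|\lambda_{nm}|\le1$. The endomorphism in question is
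\[ x\otimes z\longmapsto\sum_{n,m}\lambda_n\lambda_{nm}\,y_m\,\varepsilon\bigl(z'_m\otimes\phi_n(x)z\bigr).\qedhere \]
\end{proof}

\subsection{Modules over the base}
Let $R$ be a curved dga over $S$. An $R$-module is a family of sheaves $N_i$ on $U_i$, uniformly bounded in degree, each locally associated with a module over $R_{ii}(U)$. They are linked by isomorphisms $N_i\otimes_{R_{ii}}R_{ij}\cong N_j$, compatible with products and differentials. The \textbf{h-perfect category} $\hP_R$ consists of the modules which are h-nuclear locally on $S$. Its morphism complexes are the global sections of bounded complexes of fine sheaves.

\begin{lem}\label{L:local}
\begin{enumerate}
\item A closed morphism which is a homotopy equivalence locally on $S$ is a homotopy equivalence.
\item Let $f$ be smooth, let $R$ be $\Bs(U)$ or $\As(U)$, and put $\bar N=N/N\Omega^{>0}$. Then $N$ is h-nuclear, or contractible, if and only if $\bar N$ is. Moreover, $\Hom(N,N')$ has a natural finite filtration with graded pieces $\wedge^p[d\bar s]\otimes\Hom(\bar N,\bar N')$, where $s$ denotes coordinates on $U$.
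\end{enumerate}
\end{lem}

\begin{proof}
For (1), take local contractions $h_a$ of the cone and a partition of unity $\chi_a$ on $S$. Then $1-[D,\sum\chi_ah_a]=-\sum\dbar\chi_a\,h_a$ is nilpotent, and Lemma \ref{L:nilpotent} applies.

For (2), note that $R\cong\wedge^\bullet[d\bar s]\otimes\bar R$ as an $\Omega$-module. Filtering by powers of $\Omega^{>0}$ gives the last assertion, first for free modules and then for summands. In particular, homotopies and nuclear maps on $\bar N$ lift to $N$. The errors are nilpotent, so Lemma \ref{L:nilpotent} applies again. The converse implications are immediate.
\end{proof}

\subsection{Comparison with coherent sheaves}
A finitely generated module over a unital, nonnegatively graded curved dga is called \textbf{cohesive}. Such modules form the perfect category of \cite{Bl1}.

\begin{prop}\label{P:compare}
\begin{enumerate}
\item Let $R$ be $\Bs$, or $\As$ with the weight $1+|v|$. A module lies in $\hP_R$ if and only if it is locally homotopy equivalent to a cohesive module.
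\item There is an equivalence $\Ho\hP_\Bs\simeq\Dcoh(X,\alpha)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Cohesive modules are h-nuclear. For the converse we use two results of \cite{BD}. Suppose that every bounded subset of a unital algebra $R^0$ has finite spectral radius. Then a bounded complex of $R^0$-modules whose identity is homotopic to a nuclear map is homotopy equivalent to a bounded complex of finitely generated projectives \cite[Proposition 4.11]{BD}. If the complex $N/NR^{>0}$ has the latter property, then $N$ is homotopy equivalent to a cohesive module \cite[Lemma 5.7]{BD}. Our modules have the form assumed there, since an idempotent is conjugate to its part of form degree zero.

Complete $R^0(U)$ for the seminorms taken over a smaller closed ball. For $a_1,\dots,a_m$ in a bounded set, the Leibniz rule bounds each seminorm of $a_1\cdots a_m$ by $Cm^kb^m$, where $b$ depends only on the set. For $\As$ we use here that derivatives of the structure constants are polynomially bounded in the exponents, so that the weights fall on a bounded number of factors. Thus the spectral radius is finite, and (1) follows.

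(2) A $\Bs$-module $E$ localizes to a complex $E\otimes_{\End F}F$ of $\alpha$-twisted sheaves on $X$. This identifies $\hP_\Bs$ with the twisted sheaves of Dolbeault modules which are, locally on $X$, h-nuclear summands of free modules. To pass from local on $X$ to local on $S$, use properness, a partition of unity and Lemma \ref{L:nilpotent}. The latter description makes sense on every open subset of $X$.

By the proof of (1), such a sheaf is locally homotopy equivalent to a cohesive module. A cohesive module is locally the Dolbeault complex of a finite complex of holomorphic bundles \cite[\S4]{Bl1}. So our sheaves have coherent cohomology, and their fine sheaves of morphisms compute $R\mathcal Hom$. This proves full faithfulness, on every open subset.

Let $M\in\Dcoh(X,\alpha)$. Locally $M$ has finite free resolutions, in a fixed range of degrees. Every open cover of a manifold has a refinement which splits into finitely many families of disjoint sets. By induction it therefore suffices to glue representatives $E_1,E_2$ of $M$ given on two open sets $X_1,X_2$. Full faithfulness provides a homotopy equivalence $\phi:E_1\to E_2$ on the overlap, inducing the identity of $M$.

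Choose a smooth function $\psi$ on $X_1\cup X_2$ with regular values $0$ and $1$, such that $\{\psi\le1\}\subset X_1$ and $\{\psi\ge0\}\subset X_2$. Let $\Ic_1$, $\Ic_2$ and $\Ic_{12}$ be the ideals of smooth functions supported in these two closed sets and in their intersection. These ideals are stable under differentiation. They are also locally summands of free modules. Indeed, choose $\chi\in C_c^\infty(\Rb)$ with $\sum\chi(t-n)^2=1$. Then $a\mapsto(\chi(1/\psi-n)a)_n$ is a split embedding of $\Ic_2$ in the Schwartz sequences of functions, and the other ideals are treated likewise. Put
\[ E=\Cone\bigl((1,-\phi):\Ic_{12}E_1\to\Ic_1E_1\oplus\Ic_2E_2\bigr). \]
On $\{\psi<1\}$ this contains $E_1$, and on $\{\psi>0\}$ it contains $E_2$, each as a graded summand with contractible quotient. On the overlap, the two inclusions correspond under $\phi$ up to homotopy. So $E$ is locally h-nuclear, and it represents $M$ by Mayer--Vietoris.
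\end{proof}

\section{Transport of homotopy nuclear modules}\label{S:transport}

Homotopic Maurer--Cartan elements are gauge equivalent, by parallel transport; see \cite{CHL} for analytic versions. On an infinitely generated Fr\'echet module, the transport equation need not be solvable. We show that h-nuclearity is enough to solve it up to homotopy.

Let $\Tc$ be the graded commutative algebra of smooth functions of $\zeta\in\Cb^g$, with generators $d\bar\zeta_k$ of degree $1$ and $\epsilon_k$ of degree $-1$. Its differential is
\[ d=\dbar+\sum\zeta_k\,\partial/\partial\epsilon_k . \]
Let $\ev:\Tc\to\Cb$ set all variables equal to zero. We need two versions, each with an ideal-like subcomplex $K'$ and a closed element $\gamma\in K'$ of degree zero with $\ev\gamma=1$.
\begin{itemize}
\item[(I)] Let $K'\subset\Tc$ consist of the elements supported in the closed unit polydisc. Take $\gamma=\prod_k\bigl(\chi(\zeta_k)+\zeta_k^{-1}\dbar\chi(\zeta_k)\,\epsilon_k\bigr)$, where the cutoff $\chi$ equals $1$ near $0$.
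\item[(II)] Replace smooth functions by entire functions on the complexification $\Cb^{2g}$ of $\Cb^g=\Rb^{2g}$. Let $K'$ consist of the elements which decrease faster than every exponential on each strip $|\operatorname{Im}\zeta|\le m$. Take the Gaussian $\gamma=\exp(-d\sum\bar\zeta_k\epsilon_k)$.
\end{itemize}

Let $R$ be a curved dga whose topology is given by seminorms $p$, each admitting a continuous seminorm $q$ with $p(ab)\le q(a)p(b)$. Let $(\rho,\omega):R\to\Tc\otimes R$ be a morphism with $\omega\in\Tc\otimes R$, $\ev\rho=1$ and $\ev\omega=0$. In case (II), assume that $\omega=0$, and that $q(\rho(a))$ is bounded on each strip, uniformly for $a$ in bounded sets. Then $Y_1=K'\otimes R$, with left action $\rho$ and differential $d+\omega$, is a twisted $R$-bimodule.

\begin{lem}\label{L:transport}
If $N$ is h-nuclear, then $\ev:N\otimes_RY_1\to N$ has a closed right inverse up to homotopy.
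\end{lem}

\begin{proof}
Let $I$ be the de Rham algebra of $[0,1]$. There is a dga map $\kappa:\Tc\to I\otimes\Tc$, given on generators and on functions by
\[ \epsilon_k\mapsto t\epsilon_k,\qquad d\bar\zeta_k\mapsto d(t\bar\zeta_k),\qquad a\mapsto a(t\zeta)+dt\sum_k\epsilon_k\frac{\partial a}{\partial\zeta_k}(t\zeta). \]
It restricts to $\ev$ at $t=0$ and to the identity at $t=1$, and $\ev\kappa=\ev$. Make $Y=I\otimes K'\otimes R$ a twisted bimodule by means of $(\kappa\rho,\kappa\omega)$. Put $C=N\otimes_RY$, and let $C_0$ be the kernel of the restriction $C\to K'\otimes N$ to $t=0$. We first show that $C_0$ is contractible.

Write $1-[D,h]=r=\sum\lambda_nx_n\phi_n$, with homogeneous terms. Regard $x_n$ as a map $Y\to C$, and $\phi_n$ as a map $C\to Y$. On $Y$ define $J(y_0+dt\,y_1)=\int_0^ty_1$. Then $[d,J]y=y-y|_{t=0}$. Put
\[ h'=h+\sum(-1)^{|x_n|}\lambda_nx_nJ\phi_n . \]
This operator preserves $C_0$. On $C_0$, the terms of $[D,h']$ which contain $[d,J]$ add up to $r$. Hence
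\[ [D,h']=1-T\quad\text{on }C_0,\qquad T=\sum\lambda'_nx'_nJ\phi'_n . \]
The terms of $T$ are those in which $D$ falls on $x_n$ or $\phi_n$, and those which contain $[\kappa\omega,J]$. Thus $\ell=\sum|\lambda'_n|$ is finite. Each $\phi'_nx'_l$ is left multiplication by $\kappa\rho(a)$, with $a$ in a fixed bounded set, possibly with a factor $\kappa\omega$ on either side.

The power $T^{k+1}$ is a sum, with coefficients of total size at most $\ell^{k+1}$, of terms $x'Jm_1J\cdots m_kJ\phi'$. Here each $m_j=m_j^0+dt\,m_j^1$ is such a multiplier. Up to sign, $Jm_1J\cdots m_kJy$ is the iterated integral
\[ \int_{t\ge t_1\ge\dots\ge t_k\ge0}m_1^1(t_1)\cdots m_k^1(t_k)\,(Jy)(t_k)\,dt_1\cdots dt_k . \]
In case (I), each $m^1_j(t)$ has operator norm at most a constant $M$, for any given $C^n$-seminorm in $\zeta$ built from $p$. In case (II), Cauchy's estimates give the bound $M=M_0(1+|\zeta|)$ for $p$, pointwise on each strip. In both cases the integral gains a factor $M^k/k!$, and summing over $k$ costs a factor $e^{\ell M}$. In case (II), the decrease of $K'$ absorbs this factor.

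So $\sum T^k$ converges, with the integrals converging uniformly in $t$. Each further factor $T$ gains one derivative in $t$, so they also converge with all derivatives. Thus $1-T$ has a continuous inverse on $C_0$, and $h''=h'(1-T)^{-1}$ is an $R$-linear contraction of $C_0$.

Now define $\eta':N\to C$ by $\eta'(x)=\sum\lambda_nx_n\otimes\gamma\,\phi_n(x)$. At $t=0$ it is the closed map $\gamma\otimes r$, so $[D,\eta']$ takes values in $C_0$. Then $\eta=\eta'-h''[D,\eta']$ is closed, and it has the same value at $t=0$. The closed map $\ev\eta:N\to I\otimes N$ gives a homotopy between $r$ and $\ev\eta|_{t=1}$. Since $r$ is homotopic to $1$, the map $\eta|_{t=1}$ is the required inverse.
\end{proof}

\section{Two levels of equivalence}\label{S:equiv}

In this section we work over a small ball $U$, in either of the situations (H) and (V) of Section \ref{S:crossed}.

\subsection{The Thom isomorphism}
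Let $K$ be the complex of rapidly decreasing $(0,\bullet)$-forms on $V$ with values in $\wedge^\bullet V\otimes\det V^*[g]$, with differential $\dbar+\theta(v)$. Letting $\theta_k$ act as $\partial/\partial\epsilon_k$ identifies $K$ with the rapidly decreasing part of the smooth algebra $\Tc$.

The complex $K$ has two closed functionals of degree zero. The first is $\ev$, which restricts to $v=0$ and takes the coefficient of top degree in $\theta$. The second is $\int$, which sets $\theta=0$ and integrates over $V$.

Write $a\sim b$ if $a$ is homotopic to a nonzero multiple of $b$. Then
\begin{equation}\label{E:cauchy}
\textstyle\ev\sim\int .
\end{equation}
For $g=1$, the homotopy is integration against $1/v$. This follows from Cauchy's formula $\int v^{-1}\,\partial a/\partial\bar v=-\pi a(0)$, taken with respect to Lebesgue measure. The general case is a tensor power of this one.

As a graded right $\Bs$-module, $\Rs=K\otimes\Bs$. So we have dg-functors
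\[ \Phi(E)=E\otimes_\Bs\Rs,\qquad\Psi(N)=N\text{ regarded as a $\Bs$-module}. \]
The map $\mu=\ev\otimes1:\Rs\to\Bs$ is a closed map of $\Bs$-bimodules. Let $\nu:\Rs\otimes_\Bs\Rs\to\Rs$ be the product. These maps induce natural transformations $\mu:\Psi\Phi\to1$ and $\nu:\Phi\Psi\to1$.

\begin{lem}\label{L:context}
We have $\Rs\otimes_\Rs\Rs=\Rs$. For all modules $E$ and $N$,
\[ \Phi(\mu_E)\sim\nu_{\Phi E},\qquad\Psi(\nu_N)\sim\mu_{\Psi N}. \]
\end{lem}

\begin{proof}
The space $\Rs\otimes_\Bs\Rs$ consists of rapidly decreasing forms on $\Gc_2$, with two sets of odd generators $\theta',\theta''$. The Koszul part of its differential is
\[ \theta'(v_1)+\theta''(v_2)=(\theta'-\theta'')(v_1)+\theta''(v_1+v_2). \]
Identify $\Gc_2$ with $V\times\Gc$ by means of $v_1$ and the composite arrow. The coefficient bundle and its connection are pulled back from $\Gc$. Using $\theta'-\theta''$ and $\theta''$ as generators, we obtain
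\begin{equation}\label{E:split}
\Rs\otimes_\Bs\Rs\cong K\otimes\Rs
\end{equation}
as twisted $(\Bs,\Rs)$-bimodules, with both algebras acting on the second factor only. Under this isomorphism, $\mu\otimes1$ becomes $\ev\otimes1$ and $\nu$ becomes $\int\otimes1$. So \eqref{E:cauchy} gives the first relation.

It also follows that $\nu$ has a right $\Rs$-linear section $\varsigma$. In $\Rs\otimes_\Rs\Rs$ we then have $a\otimes b=\varsigma(a)b=\varsigma(ab)$. Hence the product identifies this space with $\Rs$.

Using $v_2$ in place of $v_1$ gives $\Rs\otimes_\Bs\Rs\cong\Rs\otimes K$ as twisted $(\Rs,\Bs)$-bimodules. Thus $\nu\sim1\otimes\mu$, and applying $N\otimes_\Rs(\cdot)$ proves the second relation.
\end{proof}

\begin{lem}\label{L:sections}
If $E$ and $N$ are h-nuclear, then $\mu_E$ and $\nu_N$ have closed right inverses up to homotopy.
\end{lem}

\begin{proof}
Identify $\ta^*F$ with $\so^*F$ by $\tau$. Pullback by $\ta$, together with the difference $\omega$ of the two connections, is a morphism $\Bs\to\Tc\otimes\Bs$ which is the identity at $v=0$. It describes the left action and the differential on $\Rs=K\otimes\Bs$. Since $K'\subset K$ in case (I), Lemma \ref{L:transport} gives a right inverse of $\mu_E$.

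For $\nu_N$ we use the dual action. Multiplication by $v_k$, $\bar v_k$ or $d\bar v_k$, and the contraction $\partial/\partial\theta_k$, are derivations of $\Rs$. They commute with each other and with $\Bs$, in the graded sense. Hence
\begin{align*}
\Xi&=i\Bigl[d,\sum_k\Bigl(\epsilon_k\bar v_k+\bar\zeta_k\frac{\partial}{\partial\theta_k}\Bigr)\Bigr]\\
&=i\sum_k\Bigl(\zeta_k\bar v_k+\bar\zeta_kv_k-\epsilon_k\,d\bar v_k+d\bar\zeta_k\frac{\partial}{\partial\theta_k}\Bigr)
\end{align*}
is a closed $\Tc$-linear derivation of degree zero. Its exponential is a morphism $\rho=e^\Xi:\Rs\to\Tc\otimes\Rs$, with $\omega=0$.

Use case (I) for the polynomial weight and case (II) for the exponential weight. The hypotheses of Lemma \ref{L:transport} follow from Lemma \ref{L:seminorms}. Indeed, in case (II) the scalar part of $e^\Xi$ is bounded on each strip by a power of $w(v)$, and $q$ involves no derivatives in $v$.

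The map $a\otimes b\mapsto\rho(a)b$ is a closed bimodule map $\Rs\otimes_\Bs\Rs\to\Tc\otimes\Rs$, and its composite with $\ev$ is $\nu$. Under \eqref{E:split} it becomes $\mathcal F\otimes1$, where $\mathcal F(k)=\int e^\Xi k$. The map $\mathcal F$ is the Fourier transform on $V$, tensored with a linear isomorphism of exterior algebras. So it is injective, and its inverse is defined and continuous on $K'$. In case (II) one sees this by shifting the contour.

We obtain a closed bimodule map $\mathcal F^{-1}\otimes1:Y_1\to\Rs\otimes_\Bs\Rs$ whose composite with $\nu$ is $\ev$. Now apply Lemma \ref{L:transport}.
\end{proof}

\begin{thm}\label{T:thom}
The functors $\Phi$ and $\Psi$ preserve h-nuclear modules. On these modules, $\mu$ and $\nu$ are homotopy equivalences.
\end{thm}

\begin{proof}
Let $E$ be h-nuclear. Choose a nuclear $r\simeq1$ and a closed $\eta$ with $\mu_E\eta\simeq1$. The endomorphism $\nu_{\Phi E}\circ\Phi(\eta r)$ of $\Phi E$ is nuclear, by Lemma \ref{L:transfer}. By Lemma \ref{L:context},
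\[ \nu_{\Phi E}\circ\Phi(\eta r)\sim\Phi(\mu_E\eta r)\simeq1 . \]
So $\Phi E$ is h-nuclear.

The same lemma gives $\mu_{\Psi\Phi E}\sim\Psi(\nu_{\Phi E})\sim\Psi\Phi(\mu_E)$. By naturality,
\[ \eta\mu_E=\mu_{\Psi\Phi E}\circ\Psi\Phi(\eta)\sim\Psi\Phi(\mu_E\eta)\simeq1 . \]
Thus $\mu_E$ has a homotopy inverse on each side. Exchanging $(\Phi,\mu)$ with $(\Psi,\nu)$ proves the remaining assertions.
\end{proof}

\subsection{The Morita equivalence over the smooth locus}
Assume now that $f$ is smooth. In situation (H), we construct $\As$ from the last part of Proposition \ref{P:quadratic}. The next statement is a form of Green's imprimitivity theorem \cite{Gr}; compare \cite[\S\S6--7]{BD}.

\begin{prop}\label{P:morita}
There are isomorphisms of twisted bimodules $P\otimes_\As Q\cong\Rs$ and $Q\otimes_\Rs P\cong\As$. The functors $(\cdot)\otimes_\Rs P$ and $(\cdot)\otimes_\As Q$ are inverse equivalences of module categories, and they preserve h-nuclearity.
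\end{prop}

\begin{proof}
In both situations the $\theta_k$ anticommute with each other and commute with the arrows. The space $P\otimes_\As Q$ consists of forms on $X\times_UX$. At $x=\pi(z)$ and $x'=\pi(z')$, their coefficients lie in
\[ F_x\otimes L_z^{-1}\otimes\As\otimes L_{z'}\otimes F_{x'}^\vee\otimes\det V^*[g]. \]
An arrow $u$ identifies $L_{z'}$ with $L_{z'+\lambda}$. The corresponding summand is therefore
\[ \Hom\bigl(F_{x'}\otimes L_{z'+\lambda}^{-1},F_x\otimes L_z^{-1}\bigr)\otimes\wedge^\bullet V\otimes\det V^*[g]. \]
This is the coefficient space of $\Rs$ at $(v,x')\in\Gc$, where $v=z-z'-\lambda$, because $L\boxtimes L^{-1}$ gives the flat trivialization of $\ta^*\alpha\otimes\so^*\alpha^{-1}$. By \eqref{E:relations}, the Koszul terms add up to $\theta(z)-\theta(\lambda)-\theta(z')=\theta(v)$. The remaining term $-\vartheta_uu$ is the covariant derivative of $u$. So the differentials agree.

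Now $\Gc\to X\times_UX$ is a covering with group $\Lambda$. A rapidly decreasing form upstairs is the same as a rapidly decreasing series of forms downstairs, since the two unitary trivializations differ by a function whose derivatives grow polynomially. This proves $P\otimes_\As Q\cong\Rs$. Splitting an integral over $V$ into a sum over $\Lambda$ and an integral over the fiber shows that the product is
\[ (p\otimes q)(p'\otimes q')=p\,\nu(q\otimes p')\otimes q' . \]
The same rule lets $\Rs$ act on $P$ and on $Q$.

Near the section of $f$, all our bundles are trivial. There we can choose a bump section $p_0\in P$, and a bump form $q_0\in Q$ of top degree along the fibers, with $\nu(q_0\otimes p_0)=1$. In $Q\otimes_\Rs P$ we have
\[ q\otimes p=q\otimes(p\otimes q_0)p_0=\nu(q\otimes p)q_0\otimes p_0 . \]
So $\nu$ induces $Q\otimes_\Rs P\cong\As$. Also $Q\cong(p_0\otimes q_0)\Rs$ is a summand of $\Rs$, and $P$ is a summand of a free $\As$-module. Hence both functors take modules to modules, and they are inverse to each other. They preserve nuclear endomorphisms, by Lemma \ref{L:transfer} applied with $\eta$ the canonical isomorphism.
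\end{proof}

\section{T-duality between gerbes and families of noncommutative tori}\label{S:duality}

\begin{proof}[Proof of Theorem \ref{T:smooth}]
(1)$\Rightarrow$(2). Construct $\As$, $\Pc$, $P$, $Q$ and $\nu$ as in Section \ref{S:dgas}. We show that $(\cdot)\otimes_\Bs P$ is a quasi-equivalence $\hP_\Bs\to\hP_\As$.

Restrict to a small ball and reduce modulo $\Omega^{>0}$. This puts us in situation (V). Proposition \ref{P:morita} identifies the reductions of $(\cdot)\otimes_\Bs P$, $(\cdot)\otimes_\As Q$ and $\nu$ with the $\Phi$, $\Psi$ and $\nu$ of Theorem \ref{T:thom}. That theorem and Lemma \ref{L:local}(2) have three consequences.

First, both functors preserve local h-nuclearity.

Second, $(\cdot)\otimes_\Bs P$ induces quasi-isomorphisms on morphism complexes over all sufficiently small balls. The morphism sheaves are bounded complexes of fine sheaves, so the same is true over $S$.

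Third, for $N\in\hP_\As$ the map $1\otimes\nu:N\otimes_\As Q\otimes_\Bs P\to N$ is locally a homotopy equivalence. By Lemma \ref{L:local}(1) it is a homotopy equivalence, so the functor is essentially surjective.

Proposition \ref{P:compare}(2) now gives (2).

(2)$\Rightarrow$(3). Restrict $\Pc$ to a fiber, and use the trace $\sum a_\lambda u_\lambda\mapsto a_0$.

(3)$\Rightarrow$(1). By a partition of unity, the twisted bundle has a connection which is linear over the algebra and compatible with the connection on the gerbe. Correcting its local curvatures by the curvings gives a global endomorphism-valued form $\beta$. The Bianchi identity reads $\nabla\beta=-H\cdot1$. Taking traces gives
\[ d\operatorname{tr}(\beta)=-\operatorname{tr}(1)\,H . \]
The rank $\operatorname{tr}(1)$ is a nonzero constant, so $H$ is exact on the fiber. The integral cohomology of a torus has no torsion, so $\DD(\alpha)$ vanishes there. The restrictions of $\DD(\alpha)$ to the fibers form a section of the local system $R^3f_*\Zb$, so they all vanish.
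\end{proof}

\begin{proof}[Proof of Theorem \ref{T:singular}]
We are in situation (H), with the weight $e^{|v|}$. The algebra $\Rs$, the functors $\Phi,\Psi$ and the transformations $\mu,\nu$ are defined over all of $S$. By Theorem \ref{T:thom} and Lemma \ref{L:local}(1), the two functors are inverse quasi-equivalences between $\hP_\Bs$ and $\hP_\Rs$. Proposition \ref{P:compare}(2) identifies the homotopy category of the former. Over $S^\circ$, the isomorphisms of Proposition \ref{P:morita} are canonical, so they glue. They carry $\Phi$ to $(\cdot)\otimes_\Bs P$.
\end{proof}

\begin{rem}\label{R:scope}
Let $f$ be a proper surjective holomorphic map of connected manifolds whose general fiber is a torus. The sheaf $f_*\ker(df)$ is coherent and torsion free. If $S$ is a curve, it is locally free and serves as $\Vc$. If $S$ is projective, we may take $\Vc=\Oc(-m)^g$ for large $m$. If $f$ is Lagrangian, Hamiltonian vector fields give $\Vc=T^*S$.

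If $X$ is compact K\"ahler, then $H^2(X,\Rb)\to H^2(X,\Oc)$ is onto. So every gerbe with torsion Dixmier--Douady class has a flat compatible connection. When moreover $b_3(X)=0$, Theorem \ref{T:singular} applies to all holomorphic gerbes.
\end{rem}

\begin{rem}
When $S$ is a point, $c$ and $\vartheta$ vanish, and $\As$ is the algebra \eqref{E:nctorus} with $\sigma$ the holonomy cocycle of the flat gerbe. By Proposition \ref{P:compare}(1), we recover the equivalence of perfect categories in \cite[Theorem 8.3]{BD}. That theorem is phrased with the hypothesis $\dbar B=0$, which every holomorphic gerbe satisfies. Its reduction to a cocycle $(1,0,B)$ requires in addition that $\DD(\alpha)=0$. This can fail in every dimension $g\geq2$ \cite{BB2}, and Theorem \ref{T:smooth} shows that there is then no Poincar\'e bundle over a noncommutative torus.
\end{rem}

Such a gerbe may nevertheless have a dual relative to a quotient torus.

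\begin{example}
Let $T$ be a complex torus of dimension two. Choose $\omega_1,\omega_2\in H^2(T,\Zb)$ whose $(0,2)$-parts span $H^{0,2}(T)\cong\Cb$ over $\Rb$. Give $S=\Rb^2/\Zb^2$ the complex coordinate $x_1\omega_1^{0,2}+x_2\omega_2^{0,2}$. On $X=T\times S$, the integral class
\[ dx_1\wedge\omega_1+dx_2\wedge\omega_2 \]
has no $(0,3)$-part, so it is the Dixmier--Douady class of a holomorphic gerbe. This class has infinite order, so the gerbe has no flat connection. It vanishes on the fibers of $X\to S$, however, and Theorem \ref{T:smooth} provides a dual family of noncommutative tori over the elliptic curve $S$.
\end{example}

Three questions are not settled here. We do not know whether Theorem \ref{T:singular} holds for every gerbe whose class vanishes on the general fiber. We have not identified $\Rs$ with a quantization of a compactified dual fibration, in the cases where one exists. Finally, when the class is nonzero on the fibers, topological T-duality produces nonassociative tori \cite{BHM}, and we have not constructed a holomorphic analogue.

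\begin{thebibliography}{ACHRW}

\bibitem[AB]{AB} P. Antweiler and J. Block, \emph{A noncommutative Grauert theorem and Fourier--Mukai duality for generalized complex tori}, arXiv:2610.01945.

\bibitem[ACHRW]{ACHRW} P. Antweiler, V. Cort\'es, J. Holstein, M. R\"oser and A. Witte, \emph{The derived category of a generalized complex torus}, arXiv:2610.21960.

\bibitem[ABP]{ABP} D. Arinkin, J. Block and T. Pantev, \emph{$*$-quantizations of Fourier--Mukai transforms}, arXiv:1101.0626.

\bibitem[BB1]{BB1} O. Ben-Bassat, \emph{Twisting derived equivalences}, arXiv:math/0606631.

\bibitem[BB2]{BB2} O. Ben-Bassat, \emph{Gerbes and the holomorphic Brauer group of complex tori}, arXiv:0811.2746.

\bibitem[BBP]{BBP} O. Ben-Bassat, J. Block and T. Pantev, \emph{Non-commutative tori and Fourier--Mukai duality}, Compos. Math. 143 (2007), 423--475.

\bibitem[Bl1]{Bl1} J. Block, \emph{Duality and equivalence of module categories in noncommutative geometry}, in: A celebration of the mathematical legacy of Raoul Bott, Amer. Math. Soc., 2010.

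\bibitem[Bl2]{Bl2} J. Block, \emph{Duality and equivalence of module categories in noncommutative geometry II: Mukai duality for holomorphic noncommutative tori}, arXiv:math/0604296.

\bibitem[BD]{BD} J. Block and C. Daenzer, \emph{Mukai duality for gerbes with connection}, J. Reine Angew. Math. 639 (2010); arXiv:0803.1529.

\bibitem[BHM]{BHM} P. Bouwknegt, K. Hannabuss and V. Mathai, \emph{Nonassociative tori and applications to T-duality}, arXiv:hep-th/0412092.

\bibitem[Br]{Br} J.-L. Brylinski, \emph{Loop spaces, characteristic classes and geometric quantization}, Birkh\"auser, 1993.

\bibitem[CHL]{CHL} J. Chuang, J. Holstein and A. Lazarev, \emph{Maurer--Cartan moduli and theorems of Riemann--Hilbert type}, Appl. Categ. Structures 29 (2021).

\bibitem[Co]{Co} A. Connes, \emph{An analogue of the Thom isomorphism for crossed products of a $C^*$-algebra by an action of $\Rb$}, Adv. Math. 39 (1981), 31--55.

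\bibitem[Dae]{Dae} C. Daenzer, \emph{A groupoid approach to noncommutative T-duality}, Comm. Math. Phys. 288 (2009).

\bibitem[DP]{DP} R. Donagi and T. Pantev, \emph{Torus fibrations, gerbes, and duality}, arXiv:math/0306213.

\bibitem[Gr]{Gr} P. Green, \emph{The local structure of twisted covariance algebras}, Acta Math. 140 (1978), 191--250.

\bibitem[Gro]{Gro} A. Grothendieck, \emph{Le groupe de Brauer I}, in: Dix expos\'es sur la cohomologie des sch\'emas, North-Holland, 1968.

\bibitem[MR]{MR} V. Mathai and J. Rosenberg, \emph{T-duality for torus bundles with H-fluxes via noncommutative topology, II: the high-dimensional case and the T-duality group}, arXiv:hep-th/0508084.

\bibitem[Po]{Po} L. Positselski, \emph{Nonhomogeneous quadratic duality and curvature}, Funct. Anal. Appl. 27 (1993), 197--204.

\bibitem[Q]{Q} D. Quillen, \emph{$K_0$ for nonunital rings and Morita invariance}, J. Reine Angew. Math. 472 (1996), 197--217.

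\bibitem[Tr]{Tr} F. Tr\`eves, \emph{Topological vector spaces, distributions and kernels}, Academic Press, 1967.

\end{thebibliography}

\end{document}
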